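\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\case}[1]{\noindent\textbf{Case #1.}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\seg}[1]{\overline{#1}}

\title{Shortest self-approaching paths via straight shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed curve is \emph{self-approaching} if a point travelling along it never moves away from any point that it has yet to visit. Bose, Kostitsyna, and Langerman showed that the shortest such curve between two points of a simple polygon is unique, and is made of straight segments, circular arcs, and iterated involutes of circles. We give a simpler proof of this characterization. It compares the path only with its own chords, assumes no smoothness, and applies unchanged to polygons with holes.

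The same comparison gives uniqueness in a stronger form: in a simple polygon, a self-approaching path that cannot be improved by a single chord is the shortest one.
\end{abstract}

\section{Introduction}

A shortest path among polygonal obstacles is a polygonal chain. This is no longer so if the path must be self-approaching, since the part still to be travelled then restricts the directions in which one may move. Bose, Kostitsyna, and Langerman~\cite{BKL} determined the curves that result in a simple polygon: segments, circular arcs, and circle involutes of some order.

Their proof is global. It constructs an involute of the convex hull of a final piece of the path, shows that this involute cuts off a \emph{dead region} that no feasible path can enter, and identifies the preceding piece with part of a geodesic avoiding that region. In this paper we replace these steps by one local fact: a shortest path has no chord that would be a legal shortcut. We apply it to three kinds of chords.
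\begin{itemize}
\item Chords almost parallel to a straight piece show that the piece continues up to a vertex of the polygon or to the end of the path.
\item Chords pointing directly away from another point of the path show that the remaining pieces are locally convex.
\item Chords parallel to a tangent show that the support function of a convex piece is an integral of the support function of the path between that piece and the destination.
\end{itemize}
The involutes then appear because repeated integration produces polynomials.

\subparagraph*{Related work.}
Self-approaching curves were studied by Icking, Klein, and Langetepe~\cite{IKL}, from whom we take the right-angle property (Lemma~\ref{lem:angle}). The two statements that we reprove are Theorems~9 and~10 in the arXiv version of~\cite{BKL}. That paper already uses perpendicular bisectors, straight shortcuts at bends and inflection points, and, for uniqueness, the region enclosed by two competing paths. Hagedoorn and Kostitsyna~\cite{HK} carried its dead-region method over to paths with increasing chords. In the plane without obstacles, Longinetti, Manselli, and Venturi~\cite{LMV} bounded the possible extensions of a reversed self-approaching curve by involutes of its convex hull, and wrote these involutes as integrals of the support function. The description of iterated involutes by support functions is classical; see also~\cite{AFITT}. Our contribution is to obtain the convexity of the pieces, their equation, and uniqueness from chords alone. We do not revisit the quantitative bounds or the algorithms of~\cite{BKL}.

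Section~\ref{sec:prelim} sets up the notation and describes circle involutes. Section~\ref{sec:prop} proves the characterization and then uniqueness.

\section{Preliminaries}\label{sec:prelim}

Let $P$ be a closed bounded polygon, possibly with holes, and let $s\neq t$ be points of $P$. If $D$ is a small enough disk centered at a point $x\in P$, then $P\cap D$ is star-shaped from $x$, and it is convex unless $x$ is a vertex. Paths are only assumed to be continuous and of finite length.

\begin{definition}
A path is \emph{self-approaching} if $|p_1p_3|\ge|p_2p_3|$ whenever it visits $p_1,p_2,p_3$ in this order.
\end{definition}

We will traverse an $s$-$t$ path backwards, as a curve $\gamma\colon[0,L]\to P$ parameterized by arc length, with $\gamma(0)=t$ and $\gamma(L)=s$. We write $\gamma[a,b]$ for its subpaths. The original path is self-approaching exactly when the distance from each point of $\gamma$ is non-decreasing along the rest of $\gamma$. We call such a curve \emph{receding}. A receding curve never visits a point twice.

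\begin{definition}
A vector $v$ is \emph{admissible at time $a$} if $\ip{v}{\gamma(a)-z}\ge0$ for all $z\in\gamma[0,a]$.
\end{definition}

Equivalently, the distance from every $z\in\gamma[0,a]$ is non-decreasing along the ray from $\gamma(a)$ in direction $v$. The forward tangent of a receding curve is admissible wherever it exists. At time $0$, every vector is admissible.

\begin{lem}[the right-angle property~\cite{IKL}]\label{lem:angle}
If $\gamma$ is receding and $z\in\gamma[0,a]$, then $\gamma(a)-z$ is admissible at time $a$.
\end{lem}
\begin{proof}
Let $x=\gamma(a)$ and $z'\in\gamma[0,a]$. We need $\ip{x-z}{x-z'}\ge0$, and by symmetry we may assume that $z'$ comes no later than $z$. Then $|z'z|\le|z'x|$, which expands to $2\ip{x-z}{x-z'}\ge|xz|^2$.
\end{proof}

\begin{definition}
A receding curve $\gamma$ is \emph{taut} if the following holds for all $a<b$: if the chord from $\gamma(a)$ to $\gamma(b)$ lies in $P$ and its direction is admissible at time $a$, then $\gamma[a,b]$ is this chord.
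\end{definition}

\subsection{Convex arcs and involutes}

Put $u(\theta)=(\cos\theta,\sin\theta)$, so that $u'(\theta)=u(\theta+\pi/2)$. The \emph{support function} of a compact set $K$ is $H_K(\theta)=\max_{z\in K}\ip{z}{u(\theta)}$.

Consider an arc, without its endpoints, that is locally strictly convex and turns left. The angles of its outer normals, followed continuously, fill an open interval $\Theta$, which may be unbounded. Let $x(\theta)$ be the point of the arc corresponding to $\theta\in\Theta$. It moves continuously along the arc, pausing at corners, and the local supporting line at $x(\theta)$ has direction $u'(\theta)$. The \emph{local support function} $h(\theta)=\ip{x(\theta)}{u(\theta)}$ is differentiable, and
\begin{equation}\label{eq:param}
h'(\theta)=\ip{x(\theta)}{u'(\theta)},\qquad\text{that is,}\qquad x=hu+h'u'.
\end{equation}
This is the standard fact that a unique support point of a convex body is the gradient of its support function~\cite[Corollary~1.7.3]{Sch}, applied to the convex hull of a short subarc.

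An \emph{involute} of a curve is traced by the end of a string unwound from it. In other words, a curve is an involute of the locus of its centers of curvature. A \emph{circle involute of order $k$} is obtained from a circular arc by taking an involute $k$ times.

\begin{definition}
A function is \emph{elementary} if it has the form $q(\theta)+\ip{c}{u(\theta)}$ with $q$ a polynomial and $c\in\mathbb R^2$. A continuous function is \emph{piecewise elementary} if each bounded interval of its domain splits into finitely many intervals on which it is elementary.
\end{definition}

Piecewise elementary functions are closed under the substitutions $\theta\mapsto\pm\theta+\theta_0$ and under taking antiderivatives. They are also closed under finite maxima, because two distinct elementary functions are analytic on $\mathbb R$, and so agree at only finitely many points of a bounded interval.

\begin{lem}\label{lem:involute}
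If $h=q+\ip{c}{u}$ on a bounded interval and $q$ has degree $k\ge0$, then the curve~\eqref{eq:param} on this interval consists of finitely many circle involutes of order $k$. If $q=0$, it is a point.
\end{lem}
\begin{proof}
We have $x=c+qu+q'u'$, which settles the cases $q=0$ and $k=0$. In general $x'=(q+q'')u'$, so the center of curvature is
\[
x-(q+q'')u=c+q'(\theta)\,u(\theta+\pi/2)+q''(\theta)\,u'(\theta+\pi/2).
\]
Up to a rotation about $c$, this is a curve of the same form with $q'$ in place of $q$. After $k$ such steps we reach a circle. The cusps of all these curves occur at roots of finitely many nonzero polynomials, and we cut the interval there.
\end{proof}

\section{Properties of a shortest self-approaching path}\label{sec:prop}

This section establishes two properties of a shortest self-approaching $s$-$t$ path:
\begin{itemize}
\item In any polygon, it is a finite concatenation of segments, circular arcs, and circle involutes.
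\item In a simple polygon, it is unique.
\end{itemize}
Minimality of length enters only through the first lemma.

\begin{lem}\label{lem:taut}
If $P$ contains a self-approaching $s$-$t$ path, then it contains a shortest one. The reverse of every shortest one is taut.
\end{lem}
\begin{proof}
Parameterize a minimizing sequence on $[0,1]$ with constant speeds. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly. The limit lies in $P$, is self-approaching, and has minimum length by the lower semicontinuity of length.

Let $\gamma$ be the reverse of a shortest path. Replace $\gamma[a,b]$ by its chord, assuming that the chord lies in $P$ and is admissible at time $a$. Along the chord, the distances from all earlier points are non-decreasing. For $b\le c<c'$, the half-plane of points at least as close to $\gamma(c)$ as to $\gamma(c')$ contains $\gamma[0,c]$, and so it contains the chord too. Hence the new curve is receding. It cannot be shorter than $\gamma$, so $\gamma[a,b]$ is the chord.
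\end{proof}

In the next three lemmas, $\gamma$ is any taut curve.

\begin{lem}\label{lem:straight}
Let $\gamma[a,b]$, with $a<b$, be a segment with unit direction $d$. Then all vectors close enough to $d$ are admissible at time $b$. If $b<L$ and $\gamma(b)$ is not a vertex of $P$, then $\gamma$ continues straight beyond $\gamma(b)$.
\end{lem}
\begin{proof}
Since $d$ is admissible at time $a$, we have $\ip{d}{\gamma(b)-z}\ge b-a$ for all $z\in\gamma[0,a]$. For $z$ on the segment, $\gamma(b)-z$ is a non-negative multiple of $d$. In both cases, $\ip{v}{\gamma(b)-z}\ge0$ for all $v$ in a fixed neighborhood of $d$.

For the second claim, take a disk $D$ around $\gamma(b)$ with $P\cap D$ convex, and fix $c\in(a,b)$ with $\gamma(c)\in D$. For $b'$ slightly larger than $b$, the chord from $\gamma(c)$ to $\gamma(b')$ lies in $P$. It is admissible by the first claim applied to $\gamma[a,c]$. Thus $\gamma[c,b']$ is a segment.
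\end{proof}

Cut $\gamma$ at the vertices of $P$ that it visits. By Lemma~\ref{lem:straight}, each of the finitely many resulting pieces consists of a \emph{curved part}, which contains no segment, followed by a segment. Either of the two may be absent. Short chords from $t$ lie in $P$ and are admissible, so $\gamma$ starts with a segment. In particular, no curved part contains $t$.

\begin{lem}\label{lem:convex}
The interior of a curved part is locally strictly convex, and turns to the same side throughout.
\end{lem}
\begin{proof}
Every interior time of the curved part has an interval $J$ around it such that $\gamma(J)$ lies in a disk $D$, with $t\notin D$ and $P\cap D$ convex. By Lemma~\ref{lem:angle} and tautness,
\begin{center}
$(*)$\quad for $b<c$ in $J$ and $z\in\gamma[0,b)$, the point $\gamma(b)$ does not lie on the segment from $z$ to $\gamma(c)$,
\end{center}
for otherwise $\gamma[b,c]$ would be a segment.

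Take $z=t$. As the distance from $t$ is non-decreasing, $(*)$ says that no two points of $\gamma(J)$ lie on the same ray from $t$. So the polar angle about $t$ is strictly monotone on $J$. It follows that three collinear points $\gamma(a),\gamma(b),\gamma(c)$, with $a<b<c$ in $J$, would appear in this order on their line. That is ruled out by $(*)$ with $z=\gamma(a)$.

The triples $a<b<c$ in $J$ form a connected set, so all the triangles $\gamma(a)\gamma(b)\gamma(c)$ have the same orientation. Hence $\gamma(J)$ is strictly convex. Overlapping intervals give the same orientation.
\end{proof}

A \emph{quarter arc} is a subarc of a curved part whose normal angles, at interior points, fill an interval of length at most $\pi/2$. The next lemma says that the normal lines of a quarter arc support the part of $\gamma$ that precedes the arc.

\begin{lem}\label{lem:equation}
Every curved part splits into finitely many quarter arcs. If a quarter arc starts at $\gamma(a)$ and turns left, then its local support function satisfies
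\begin{equation}\label{eq:main}
h'(\theta)=H_K(\theta+\pi/2),\qquad\text{where } K=\gamma[0,a].
\end{equation}
\end{lem}
\begin{proof}
By reflection, assume that the curved part turns left. Fix $\theta\in\Theta$ and put $v=u'(\theta)$. By strict convexity, there are chords from $\gamma(b)$ to $\gamma(c)$, with $b<c$, that have direction $v$ and shrink to the point $x(\theta)$. Every $z\in\gamma[0,b]$ is at least as close to $\gamma(b)$ as to $\gamma(c)$, that is,
\begin{equation}\label{eq:bisector}
\ip{z}{v}\le\tfrac12\ip{\gamma(b)+\gamma(c)}{v}.
\end{equation}
For $z=t$, this gives in the limit $\ip{x(\theta)-t}{u'(\theta)}\ge0$. If $\Theta$ were unbounded, then $x(\theta)$ would converge to an endpoint of the curved part, which differs from $t$, while $u'(\theta)$ kept rotating. The inequality would then fail. So $\Theta$ is bounded, and cutting at the points $x(j\pi/2)$, for integers $j$, yields finitely many quarter arcs.

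Now let $x(\theta)$ be interior to a quarter arc starting at $\gamma(a)$, so that $b>a$ for short chords. In the limit, \eqref{eq:bisector} gives $H_K(\theta+\pi/2)\le\ip{x(\theta)}{v}$. On the other hand, a short chord lies in $P$ and is not part of $\gamma$, so $v$ is not admissible at time $b$. Thus some $z\in\gamma[0,b]$ has $\ip{z}{v}>\ip{\gamma(b)}{v}$. The function $\ip{\cdot}{v}$ is non-decreasing along the quarter arc, so $z\in K$. In the limit, $H_K(\theta+\pi/2)\ge\ip{x(\theta)}{v}$. By~\eqref{eq:param}, $\ip{x(\theta)}{v}=h'(\theta)$.
\end{proof}

The characterization follows by integrating~\eqref{eq:main} one arc at a time.

\begin{theorem}\label{thm:main}
In a polygon $P$, with or without holes, every shortest self-approaching $s$-$t$ path is a concatenation of finitely many straight segments, circular arcs, and circle involutes of finite order.
\end{theorem}
\begin{proof}
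By Lemmas~\ref{lem:taut}--\ref{lem:equation}, the reversed path is a concatenation of segments and quarter arcs $\sigma_1,\dots,\sigma_m$, where $\sigma_1$ is a segment. We show by induction on $j$ that $H_{\sigma_j}$ is piecewise elementary.

If $\sigma_j$ is a segment with endpoints $p$ and $p'$, then $H_{\sigma_j}=\max(\ip{p}{u},\ip{p'}{u})$. Let $\sigma_j$ be a quarter arc. Reflections preserve piecewise elementary functions, so assume that it turns left. For $K=\sigma_1\cup\dots\cup\sigma_{j-1}$, the function $H_K=\max_{i<j}H_{\sigma_i}$ is piecewise elementary. By~\eqref{eq:main}, so is the local support function $h$ of $\sigma_j$. The function $H_{\sigma_j}$ equals $h$ on the normal angles of $\sigma_j$, taken modulo $2\pi$. For all other angles, the maximum is attained at an endpoint of $\sigma_j$. This completes the induction.

Along the way we have shown that every quarter arc has a piecewise elementary local support function. Lemma~\ref{lem:involute} now gives the theorem.
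\end{proof}

In particular, a shortest path is piecewise smooth. Hence the shortest paths remain the same if piecewise smoothness is made part of the definition, as it is in~\cite{BKL}. The induction also shows that the order of each involute is less than the number of quarter arcs. (The proof in~\cite{BKL} ends by asserting a bound on the order in terms of the number of bends. That bound is not part of the theorem, and we do not claim it.)

We turn to uniqueness, which is the only place where $P$ has to be simple.

\begin{theorem}\label{thm:unique}
A simple polygon contains at most one taut curve from $t$ to $s$. Consequently, it contains at most one shortest self-approaching $s$-$t$ path, and a self-approaching path is shortest if and only if its reverse is taut.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:taut}, it suffices to prove the first claim. Suppose that $\gamma_1\ne\gamma_2$ are taut. Let $[0,a]$ be the maximal initial interval on which they agree, and let $x=\gamma_1(a)$. Then $x\ne s$, and each curve leaves $x$ along a segment or a quarter arc.

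In each case below we will see that the curves are disjoint just after $x$. We then let $y$ be the first point of $\gamma_1$ after $x$ that lies on $\gamma_2$. The two subpaths from $x$ to $y$ form a Jordan curve $Z$. The closed region $R$ bounded by $Z$ lies in $P$, because $P$ is simple.

\case{1} \emph{One of the curves, say $\gamma_1$, leaves $x$ along a segment $\seg{xp}$ with direction $d$.} The curve $\gamma_2$ contains no point $w\neq x$ on the ray from $x$ in direction $d$ with $\seg{xw}\subseteq P$. Indeed, such a $w$ would come after $x$ on $\gamma_2$, since $d$ is admissible. By tautness $\gamma_2$ would then follow $\seg{xw}$, contrary to the choice of $a$. In particular, $\gamma_2$ meets $\seg{xp}$ only at $x$.

From the midpoint $z$ of $\seg{xp}$, shoot a ray into the interior of $R$ at a small angle $\varepsilon$ with $d$. Let $w_\varepsilon$ be the first point at which it hits $Z$ again. By Lemma~\ref{lem:straight}, this ray is admissible for $\gamma_1$ at $z$. Since $\gamma_1$ is taut and does not follow the ray, $w_\varepsilon$ lies on $\gamma_2$. As $\varepsilon\to0$, the points $w_\varepsilon$ have a limit point $w\in\gamma_2$. It lies on the ray from $z$ in direction $d$, and $\seg{zw}\subseteq R$. This is a point of the kind just excluded.

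\case{2} \emph{Both curves leave $x$ along quarter arcs.} Then $x\ne t$. By Lemma~\ref{lem:angle}, the vectors $x-z$ with $z\in\gamma_1[0,a)$ lie in a wedge of angle at most $\pi/2$. So the admissible vectors at time $a$ form a wedge $N$ of angle between $\pi/2$ and $\pi$. The initial tangent of each arc belongs to $N$. Its short chords from $x$ lie in $P$, so by tautness they do not belong to $N$. Hence an arc that turns left starts along the counter-clockwise boundary ray of $N$, and an arc that turns right starts along the clockwise one.

If the arcs turn to the same side, say left, they have the same initial normal angle $\theta_0$ and the same value $h(\theta_0)=\ip{x}{u(\theta_0)}$. By~\eqref{eq:main} and~\eqref{eq:param} they agree beyond $x$, contrary to the choice of $a$.

Otherwise, the arcs start along different boundary rays of $N$, and are disjoint just after $x$. Every vector from $x$ to $\gamma_1[0,a)$ makes an angle of at least $\pi/2$ with all vectors of $N$. So, near $x$, one side of $Z$ contains the bisector of the wedge $x+N$, and the other contains the end of $\gamma_1[0,a)$. One of these two sides is interior to $R$.
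\begin{itemize}
\item If it is the first, follow the bisector from $x$ until it hits $Z$. This is an admissible chord of one of the curves, and that curve does not follow it.
\item If it is the second, then all of $\gamma_1[0,a)$, being disjoint from $Z$, is interior to $R$. Shoot a ray from $t$, in any direction other than the initial direction of the curves, until it hits $Z$. This is again an admissible chord that is not followed.
\end{itemize}
Both chords lie in $R\subseteq P$, and so both possibilities contradict tautness.
\end{proof}

\end{document}
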